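# Two-vector bundles in the metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-vector bundles are known to agree with bundles of $ku$-modules once the rank is stabilized to infinity. We determine what happens at finite rank. Over a complex of dimension at most $2n-4$, a 2-vector bundle of rank $n$ is the same as a bundle of free $ku$-modules of rank $n$ together with a nowhere-zero section of the associated flat real vector bundle. This range is optimal for every $n\ge2$. We deduce a bounded-rank form of the Baas–Dundas–Rognes description of $K(ku)^0(X)$. We also prove their comparison conjecture for all bimonoidal categories.

## 1. Introduction

Let $\mathcal V$ be the topological groupoid of finite-dimensional Hermitian spaces, with $\oplus$ and $\otimes$. Let $GL_n(\mathcal V)$ be the monoidal category of $n\times n$ matrices of such spaces whose dimension matrix has determinant $\pm1$.

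A map is *$k$-connected* if its homotopy fibres are $(k-1)$-connected. A space is $(-1)$-connected if it is nonempty, and every space is $(-2)$-connected.

### Previous results

Baas, Dundas and Rognes introduced 2-vector bundles and stated that those of rank $n$ are classified by $BGL_n(\mathcal V)$ [BDR, Theorem 4.5]. Baas, Bökstedt and Kro [BBK] proved this for concordance classes over spaces of CW type. We therefore write $\operatorname{2Vect}_n(X)=[X,BGL_n(\mathcal V)]$.

The main theorem of [BDR], Theorem 4.10, says that for a finite complex $X$,
$$\operatorname*{colim}_{Y\to X}\operatorname{Gr}(\operatorname{2Vect}(Y))\cong[X,K(\mathcal V)].\tag{1}$$
Here $Y\to X$ runs over fibrations with acyclic fibres, $\operatorname{Gr}$ is the Grothendieck group of bundles of all ranks, and $K(\mathcal V)=\Omega B\coprod_nBGL_n(\mathcal V)$.

Conjecture 5.1 of [BDR] predicts that $K(\mathcal B)\simeq K(A)$ for every symmetric bimonoidal category $\mathcal B$ with associated ring spectrum $A$. The best result on it is due to Baas, Dundas, Richter and Rognes [BDRR, Theorem 1.1]. They prove that if $\mathcal B$ is a bimonoidal groupoid whose translation functors $X\oplus-$ are faithful, then $BGL_\infty(\mathcal B)\simeq BGL_\infty(A)$, and hence $K(\mathcal B)\simeq K(A)$. In particular $K(\mathcal V)\simeq K(ku)$. They remark that the two hypotheses can probably be removed.

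These comparisons all let the rank tend to infinity. I know of no earlier result giving a range in which $BGL_n(\mathcal V)$ and $BGL_n(ku)$ agree for fixed $n$.

### New results

The map $GL_n(ku)\to GL_n(\mathbb Z)$ defines a flat real vector bundle $\xi_n$ of rank $n$ over $BGL_n(ku)$. Let $S(\xi_n)$ be its sphere bundle. A *$ku$-bundle* of rank $n$ on $X$ is a map $E\colon X\to BGL_n(ku)$, and we put $\xi(E)=E^*\xi_n$.

**Theorem A.** *For $n\ge2$, the map $BGL_n(\mathcal V)\to BGL_n(ku)$ lifts to a map*
$$\gamma_n\colon BGL_n(\mathcal V)\longrightarrow S(\xi_n)$$
*that is $(2n-3)$-connected and is not $(2n-2)$-connected.*

We prove this for every semiring space satisfying condition (S) of §5. Besides $\mathcal V$, this includes $\mathbb N$, real vector spaces and finite sets.

**Corollary B.** *Let $n\ge2$ and let $X$ be a CW complex.*

1. *The map from $\operatorname{2Vect}_n(X)$ to homotopy classes of pairs $(E,s)$, with $E$ a $ku$-bundle of rank $n$ and $s$ a nowhere-zero section of $\xi(E)$, is bijective if $\dim X\le2n-4$ and surjective if $\dim X\le2n-3$. Both bounds are optimal.*
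2. *The map $BGL_n(\mathcal V)\to BGL_n(ku)$ is $(n-1)$-connected and not $n$-connected. If $n\ge3$ and $\dim X\le n$, a $ku$-bundle $E$ of rank $n$ comes from a 2-vector bundle if and only if the twisted Euler class of $\xi(E)$ vanishes.*
3. *For $n\ge3$ we have $\pi_1BGL_n(\mathcal V)=GL_n(\mathbb Z)$ and*
$$\pi_kBGL_n(\mathcal V)\cong M_n(\pi_{k-1}ku)\oplus\pi_k(S^{n-1})\qquad(2\le k\le2n-4).$$

The next theorem sharpens (1). No formal differences are needed, and a single explicit rank suffices.

**Theorem C.** *Let $X$ be a connected finite complex of dimension $d$. The map*
$$\operatorname*{colim}_{Y\to X}\operatorname{2Vect}_n(Y)\longrightarrow\{\alpha\in K(ku)^0(X):\operatorname{rank}\alpha=n\}$$
*is surjective for $n\ge2d+3$ and bijective for $n\ge2d+5$. The colimit is over acyclic fibrations with $Y$ of CW type.*

The first lemma in the proof of Theorem A also removes both hypotheses of [BDRR].

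**Theorem D.** *For every semiring space $R$ with group completion $A$, the maps $BGL_\infty(R)\to BGL_\infty(A)$ and $K(R)\to K(A)$ are equivalences. In particular, Conjecture 5.1 of [BDR] holds as stated.*

The idea behind Theorem A is easiest to see for $\mathbb N$. The fibre of $BGL_n(\mathbb N)\to BGL_n(\mathbb Z)$ is the poset of cones spanned by bases of $\mathbb Z^n$. It sits inside the poset of all full-dimensional pointed rational cones, which is equivalent to $S^{n-1}$. We show that the basis cones inside a given cone form an $(n-3)$-connected poset, and so do those containing it. The join of these two posets is $(2n-4)$-connected, which accounts for the range.

## 2. Semiring spaces

We work with ∞-categories, and fibres and colimits are homotopical. The classifying space of an ∞-category $\mathcal X$ is written $|\mathcal X|$.

Following [GGN], a *semiring space* $R$ is an associative algebra in $E_\infty$-monoids in spaces. Its group completion $A=R^{gp}$ is a connective ring spectrum, which we identify with its infinite loop space. We use the following standard facts about right $R$-modules.

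- Finite sums and products agree, and $\operatorname{Map}(R^m,M)\simeq M^m$. The forgetful functor to spaces preserves geometric realizations.
- Group completion is left adjoint to the inclusion of the grouplike modules, which are the connective $A$-module spectra. The group $\pi_0M^{gp}$ is the Grothendieck group of $\pi_0M$.
- The cofibre $M/v$ of $v\colon U\to M$ is the realization of $[p]\mapsto M\oplus U^p$. So $\pi_0M\to\pi_0(M/v)$ is onto and kills the image of $\pi_0U$.

Call a map of modules a *weak isomorphism* if its group completion is an equivalence. Group completion preserves cofibres. Hence a map under $U$ is a weak isomorphism if and only if the induced map of cofibres is one.

Let $GL_n(R)\subset\operatorname{End}(R^n)$ be the monoid of weak isomorphisms, and put $K(R)=\Omega B\coprod_nBGL_n(R)$. As in [BDR, §5], $K(A)$ is defined by the same formula.

A bimonoidal category $\mathcal B$ gives a semiring space $R=|\mathcal B|$, and $A$ is its associated ring spectrum. The matrix category $M_n(\mathcal B)$ is the endomorphism category of the module $\mathcal B^n$, and realization preserves products. So $BGL_n(R)$ is the space $|BGL_n(\mathcal B)|$ of [BDR, §3].

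For a module $M$, let $\mathcal Q_n(M)$ be the full subcategory of modules over $M$ spanned by the weak isomorphisms $F\to M$ with $F\simeq R^n$. Put $Q_n(M)=|\mathcal Q_n(M)|$. Writing $\operatorname{Map}^w$ for the space of weak isomorphisms, we have
$$Q_n(M)\simeq\operatorname{Map}^w(R^n,M)_{hGL_n(R)}.$$
This is functorial for weak isomorphisms in $M$. The space $Q_n(R^n)$ is contractible, because $\mathcal Q_n(R^n)$ has a terminal object.

Abbreviate $Q_n=Q_n(A^n)\simeq GL_n(A)_{hGL_n(R)}$. Then $BGL_n(R)\simeq(Q_n)_{hGL_n(A)}$, so there is a fibre sequence
$$Q_n\longrightarrow BGL_n(R)\longrightarrow BGL_n(A).\tag{2}$$
This fibre is also the object studied in [BDR, Lemma 5.4] and [BDRR].

## 3. A quotient lemma, and the proof of Theorem D

Let $U=R^k$ and let $v\colon U\to M$ be any map. Let $\mathcal Q_m(M;v)$ be the ∞-category of factorizations $U\to F\to M$ of $v$ in which $F$ is equivalent under $U$ to $U\oplus R^m$ and $F\to M$ is a weak isomorphism. Write $Q_m(M;v)$ for its classifying space. Forgetting $U$ gives a functor to $\mathcal Q_{k+m}(M)$.

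**Lemma 3.1.** *Taking cofibres of the maps from $U$ induces an equivalence $Q_m(M;v)\to Q_m(M/v)$.*

*Proof.* Put $G=R^m$. For a module $M$ under $U$, write $M/U$ for the cofibre and set
$$X(M)=\operatorname{Map}_{U/}(U\oplus G,M)\simeq\operatorname{Map}(G,M),\qquad Y(M)=\operatorname{Map}(G,M/U).$$
Taking cofibres gives a monoid map $\operatorname{End}_{U/}(U\oplus G)\to\operatorname{End}(G)$ and a map $X(M)\to Y(M)$ that is equivariant for the right actions. Let $H_0$ be the fibre of the monoid map over the identity. We obtain a natural map
$$\theta_M\colon X(M)_{hH_0}\longrightarrow Y(M).$$

We claim that $\theta_M$ is an equivalence. Both sides preserve geometric realizations in $M$. By the bar resolution, every module under $U$ is a realization of objects of the form $U\oplus M'$. So we may assume $M=U\oplus M'$.

In this case $H_0\simeq\operatorname{Map}(G,U)$ and $X(M)\simeq\operatorname{Map}(G,U)\times\operatorname{Map}(G,M')$. Under these identifications the $H_0$-equivariant map
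$$Y(M)\times H_0\to X(M),\qquad(f,h)\mapsto(1\oplus f)\circ h,$$
interchanges the two factors. It is therefore an equivalence. The induced equivalence $Y(M)\to X(M)_{hH_0}$ is a section of $\theta_M$, which proves the claim.

Let $X^w\subset X(M)$, $Y^w\subset Y(M)$ and $H\subset\operatorname{End}_{U/}(U\oplus G)$ be the subspaces of weak isomorphisms. Since $X^w$ is the preimage of $Y^w$, the claim gives $X^w_{hH_0}\simeq Y^w$. Applied to $M=U\oplus G$, it gives an equivalence $H_{hH_0}\simeq GL_m(R)$ of left $H$-spaces. Hence the canonical $GL_m(R)$-equivariant map out of the two-sided bar construction,
$$B(X^w,H,GL_m(R))\simeq B(X^w,H,H)_{hH_0}\simeq X^w_{hH_0}\longrightarrow Y^w,$$
is an equivalence. Taking homotopy orbits for $GL_m(R)$ gives $X^w_{hH}\simeq Y^w_{hGL_m(R)}$, as required. ∎

**Proposition 3.2.** *For every $R$ and $n$, the stabilization map $Q_n\to Q_{n+1}$ is null-homotopic.*

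*Proof.* Write $e_0,\dots,e_n$ for the standard basis. Stabilization sends $F\to A^n$ to $R\oplus F\to A\oplus A^n$. It therefore factors through the forgetful map $Q_n(A^{n+1};e_0)\to Q_{n+1}$. We show that this map is null.

Let $u=e_0+\dots+e_n\in R^{n+1}$. The monoid $\pi_0(R^{n+1}/u)$ is generated by the elements $e_ir$ with $r\in\pi_0R$, and in it $\sum_ie_ir=ur=0$. So $R^{n+1}/u$ is grouplike.

Define a weak isomorphism $f\colon R^{n+1}\to A^{n+1}$ by $e_0\mapsto e_0-e_1-\dots-e_n$ and $e_i\mapsto e_i$ for $i>0$. Then $fu\simeq e_0$. The induced map $R^{n+1}/u\to A^{n+1}/e_0$ is a weak isomorphism of grouplike modules, hence an equivalence. By Lemma 3.1, the left vertical map in the commutative square
$$\begin{array}{ccc}Q_n(R^{n+1};u)&\longrightarrow&Q_{n+1}(R^{n+1})\\ \downarrow&&\downarrow\\ Q_n(A^{n+1};e_0)&\longrightarrow&Q_{n+1}\end{array}$$
is an equivalence. The upper right corner is contractible, so the bottom map is null. ∎

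*Proof of Theorem D.* By (2), the fibre of $BGL_\infty(R)\to BGL_\infty(A)$ is $\operatorname{colim}_nQ_n$. This is contractible by Proposition 3.2.

Block sum makes $\coprod_nBGL_n(R)$ an $E_\infty$-monoid. The group completion theorem identifies $H_*K(R)$ with $H_*(\mathbb Z\times BGL_\infty(R))$, and likewise for $A$. Thus $K(R)\to K(A)$ is a homology equivalence of infinite loop spaces, and so an equivalence. ∎

## 4. Bases inside a cone

From now on $\pi_0R=\mathbb N$, so $\pi_0A=\mathbb Z$. Fix $n\ge2$.

A *partial basis* is a subset of a basis of $\mathbb Z^n$. For a map of sets $J\to\mathbb Z^n$, let $\operatorname{PB}(J)$ be the simplicial complex whose simplices are the nonempty subsets of $J$ that map injectively onto a partial basis.

If $J\to\mathbb Z^n$ is onto, then $\operatorname{PB}(J)$ is $(n-2)$-connected. This follows from two known results. First, the complex of partial bases, with vectors taken up to sign, is Cohen–Macaulay of dimension $n-1$ (Maazen [Ma]; see [CP, Theorem 4.2]). Second, $\operatorname{PB}(J)$ is a complete join complex over it: it arises by replacing each vertex with a nonempty set of copies. A complete join complex over a weakly Cohen–Macaulay complex is weakly Cohen–Macaulay of the same dimension [HW, Proposition 3.5].

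**Lemma 4.1.** *Let $I\subset\mathbb Z^n$ be nonempty. Suppose that for all $u\in I$ and $x\in\mathbb Z^n$ we have $x+tu\in I$ for all large integers $t$. Then $\operatorname{PB}(J)$ is $(n-3)$-connected for every surjection $J\to I$.*

*Proof.* We first prove the following statement.

> Suppose that finitely many surjections $q_j\colon\mathbb Z^n\to\mathbb Z^{m_j}$, with all $m_j\ge2$, send $w$ to primitive vectors. Then they send some $w'\in I$ to primitive vectors.

The conditions $q_j(x)\in\mathbb Q\,q_j(w)$ define finitely many proper subspaces of $\mathbb Q^n$. Choose $x\in\mathbb Z^n$ outside all of them, and choose $u_0\in I$. Each subspace contains $x+tu_0$ for at most one value of $t$. So some $u\in I$ lies outside all of them.

For each $j$ choose a nonzero $2\times2$ minor of the pair $(q_jw,q_ju)$, and let $\delta$ be the product of these minors. Put $w'=w+tu$, where $t$ is a multiple of $\delta$ large enough that $w'\in I$. Let $p$ be a prime. If $p\mid\delta$, then $q_jw'\equiv q_jw\not\equiv0$ modulo $p$. If $p\nmid\delta$, then $q_jw$ and $q_ju$ are independent modulo $p$, so again $q_jw'\not\equiv0$. This proves the statement.

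Now put $\tilde J=J\sqcup(\mathbb Z^n\setminus I)$. Take a simplicial map $S^k\to\operatorname{PB}(J)$ from a triangulated sphere, with $-1\le k\le n-3$. Since $\operatorname{PB}(\tilde J)$ is $(n-2)$-connected, it extends to a map from $D^{k+1}$ into a finite subcomplex $Z\subset\operatorname{PB}(\tilde J)$ of dimension at most $n-2$.

Let $w$ be a vertex of $Z$ outside $J$. Each simplex of $Z$ containing $w$ has the form $\tau\sqcup\{w\}$ with $0\le|\tau|\le n-2$. Apply the statement to the quotient maps $\mathbb Z^n\to\mathbb Z^n/\langle\tau\rangle$, and lift the resulting $w'$ to $J$. Sending $w$ to $w'$ and fixing all other vertices defines a simplicial map $Z\to\operatorname{PB}(\tilde J)$. This map fixes the sphere, and its image has fewer vertices outside $J$. Repeating the step moves the disc into $\operatorname{PB}(J)$. ∎

Call a module $M$ *admissible* if $M^{gp}\simeq A^n$ and $\pi_0M\to\pi_0M^{gp}\cong\mathbb Z^n$ is injective. For example, $R^n$ is admissible.

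**Proposition 4.2.** *Suppose that $Q_m$ is $(m-2)$-connected for all $m<n$. Then $Q_n(M)$ is $(n-3)$-connected for every admissible $M$.*

*Proof.* We construct an $(n-3)$-connected space $L(M)$ with a natural map to $Q_n(M)$, and then use naturality.

*Step 1: interior elements.* Call $u\in\pi_0M$ *interior* if for each $x\in\mathbb Z^n$ we have $x+tu\in\pi_0M$ for all large $t$. Let $I$ be the set of interior elements.

If $x_1,\dots,x_r\in\pi_0M$ generate the group $\mathbb Z^n$, then $\sum x_i\in I$. Also $I+\pi_0M\subset I$. So $I$ satisfies the hypotheses of Lemma 4.1. Weak isomorphisms between admissible modules preserve interior elements and partial bases.

Suppose $k\ge1$ and $v\colon R^k\to M$ represents a partial basis of $k$ interior elements $v_1,\dots,v_k$. For $x\in\pi_0M$ and large $t$, the element $-x+tv_1\in\pi_0M$ is inverse to $x$ in $\pi_0(M/v)$. So $M/v$ is grouplike, and $M/v\simeq(M/v)^{gp}\simeq A^{n-k}$. Lemma 3.1 gives
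$$Q_{n-k}(M;v)\simeq Q_{n-k}.\tag{3}$$

*Step 2: the space $L(M)$.* Let $\mathcal W(M)$ be the ∞-category of pairs $(S,v\colon R^S\to M)$, where $S$ is a nonempty finite set and the classes $[v_s]$ are distinct interior elements forming a partial basis. A morphism is an injection $S\to S'$ together with an identification $v'|_S\simeq v$. Put
$$L(M)=\operatorname*{colim}_{(S,v)\in\mathcal W(M)^{op}}Q_{n-|S|}(M;v).$$
The transition maps restrict a factorization $R^{S'}\to F\to M$ to $R^S$. Forgetting $R^S$ gives a map $L(M)\to Q_n(M)$. Both $L$ and this map are natural for weak isomorphisms of admissible modules.

*Step 3: $L(M)$ is $(n-3)$-connected.* Let $M_x$ be the component of $M$ indexed by $x$. The category $\mathcal W(M)$ is a right fibration over the poset of simplices of $\operatorname{PB}(I)$, with fibre $\prod_{x\in\tau}M_x$ over $\tau$. After ordering $I$, we may therefore write $|\mathcal W(M)|$ as the realization of a semisimplicial space with
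$$W_p=\coprod_{\dim\tau=p}\ \prod_{x\in\tau}M_x.$$
Model each $M_x$ by a simplicial set, and put $J_q=\coprod_{x\in I}(M_x)_q$. Realizing first in the $p$-direction identifies $|\mathcal W(M)|$ with the realization of $[q]\mapsto\operatorname{PB}(J_q)$. By Lemma 4.1, every level is $(n-3)$-connected. Hence so is $|\mathcal W(M)|$.

In the same way, $L(M)$ is the realization of a semisimplicial space $L_\bullet$ over $W_\bullet$. By (3), the fibres of $L_p\to W_p$ are $Q_{n-p-1}$, so this map is $(n-2-p)$-connected. A semisimplicial map that is $(c-p)$-connected in each degree $p$ has $c$-connected realization [ERW, Lemma 2.4]. Thus $L(M)\to|\mathcal W(M)|$ is $(n-2)$-connected, and $L(M)$ is $(n-3)$-connected.

*Step 4: naturality.* Taking colimits over $(F\to M)\in\mathcal Q_n(M)$ gives a commutative square
$$\begin{array}{ccc}\operatorname{colim}_FL(F)&\longrightarrow&L(M)\\ \downarrow&&\downarrow\\ \operatorname{colim}_FQ_n(F)&\longrightarrow&Q_n(M).\end{array}$$
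The bottom map is an equivalence. Indeed, $\mathcal Q_n(F)=\mathcal Q_n(M)_{/F}$, and $\operatorname{colim}_{x\in\mathcal X}|\mathcal X_{/x}|\to|\mathcal X|$ is an equivalence for every ∞-category $\mathcal X$.

The left map is $(n-2)$-connected, because each $L(F)$ is $(n-3)$-connected and each $Q_n(F)$ is contractible. So an $(n-2)$-connected map to $Q_n(M)$ factors through the $(n-3)$-connected space $L(M)$. It follows that $Q_n(M)$ is $(n-3)$-connected. ∎

## 5. The connectivity of $\gamma_n$

Let $\Phi_j$ be the fibre of $R\to A$ over a point of the component $j\in\mathbb Z$. It is empty exactly when $j<0$. We impose the following condition.

> **(S)** $\pi_0R=\mathbb N$, and for each $i$ we have $\tilde H_i(\Phi_j;\mathbb Z)=0$ for all large $j$.

For $\mathcal V$ we have $\Phi_j=U/U(j)$, which is $2j$-connected, so (S) holds. For real vector spaces $\Phi_j=O/O(j)$, and for $\mathbb N$ it is a point. For finite sets, (S) follows from homological stability for the alternating groups. Note that $R^{op}$ satisfies (S) whenever $R$ does.

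We define $\xi_n$ over $BGL_n(A)$ as we did for $ku$.

### The map $\gamma_n$

Let $\mathcal C$ be the poset, under inclusion, of rational polyhedral cones $\sigma\subset\mathbb R^n$ that have nonempty interior $\sigma^\circ$ and contain no line. The dual cone $\sigma^\vee$ has the same properties. Let $P\subset\mathcal C$ be the subposet of cones spanned by bases of $\mathbb Z^n$.

Let $c_\sigma\in\sigma^\circ$ be the sum of the primitive generators of the rays of $\sigma$. Extending $\sigma\mapsto c_\sigma$ linearly over simplices gives a $GL_n(\mathbb Z)$-equivariant map
$$\rho\colon|\mathcal C|\to\mathbb R^n\setminus0.$$
It avoids $0$ because the simplex $\sigma_0<\dots<\sigma_p$ maps into $\sigma_p^\circ$.

**Lemma 5.1.** *The map $\rho$ is a weak equivalence.*

*Proof.* For $z\ne0$, the poset $\{\sigma:z\in\sigma^\circ\}$ is nonempty and closed under intersection, hence contractible. The Seifert–van Kampen theorem [Lu, A.3.1] says that under this condition $\operatorname{hocolim}_\sigma\sigma^\circ\to\mathbb R^n\setminus0$ is a weak equivalence.

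The projection $\operatorname{hocolim}_\sigma\sigma^\circ\to|\mathcal C|$ is also a weak equivalence, since each $\sigma^\circ$ is convex. Its composite with $\rho$ is linearly homotopic to the first map, because over $\sigma_0<\dots<\sigma_p$ both land in $\sigma_p^\circ$. ∎

Write $\mathcal Q=\mathcal Q_n(A^n)$. An object $x=(F\to A^n)$ determines an unordered basis $b(x)$ of $\mathbb Z^n$, namely the image of the unique basis of $\pi_0F\cong\mathbb N^n$. Let $b^*(x)$ be the dual basis, and let $C(x)\in P$ be the cone spanned by $b(x)$.

The mapping space $\mathcal Q(x,y)$ is the fibre of $\operatorname{Map}(F_x,F_y)\to\operatorname{Map}(F_x,A^n)$ over $x$. Identifying $A^n$ with $F_y^{gp}$ gives
$$\mathcal Q(x,y)\simeq\prod_{v\in b(x),\ \phi\in b^*(y)}\Phi_{\phi(v)}.\tag{4}$$
This is nonempty exactly when $C(x)\subset C(y)$. So $C\colon\mathcal Q\to P$ is a $GL_n(A)$-equivariant functor, and we get an equivariant map
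$$g_n\colon Q_n\longrightarrow|P|\longrightarrow|\mathcal C|\xrightarrow{\ \rho\ }\mathbb R^n\setminus0.$$
Define $\gamma_n\colon BGL_n(R)\to S(\xi_n)$ by taking homotopy orbits for $GL_n(A)$. This is a map over $BGL_n(A)$ which is $g_n$ on fibres. The connectivity assertion of Theorem A is thus the following.

**Theorem 5.2.** *If $R$ satisfies (S) and $n\ge2$, then $g_n$ is $(2n-3)$-connected.*

*Proof.* We induct on $n$, for all $R$ at once. The conclusion implies that $Q_n$ is $(n-2)$-connected, since $2n-3\ge n-1$. Also $Q_0$ and $Q_1$ are nonempty. We may therefore use Proposition 4.2 in rank $n$, for both $R$ and $R^{op}$.

*Step 1: collapsing deep mapping spaces.* Choose $N\ge1$ such that $\tilde H_i(\Phi_j)=0$ whenever $i\le2n$ and $j\ge N$. Call a pair $(x,y)$ *deep* if $\phi(v)\ge N$ for all $v\in b(x)$ and $\phi\in b^*(y)$. If $(x,y)$ is deep, $C(x')\subset C(x)$ and $C(y)\subset C(y')$, then $(x',y')$ is deep.

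Model $\mathcal Q$ by a small simplicially enriched category. By the last observation, collapsing each deep mapping space to a point gives a quotient simplicial category $\mathcal Q'$ with the same objects. We claim:

$$\text{for every full subcategory }\mathcal X\subset\mathcal Q\text{ with image }\mathcal X',\text{ the map }|\mathcal X|\to|\mathcal X'|\text{ is }2n\text{-connected.}\tag{5}$$

By (4), the collapsed spaces have no reduced homology in degrees at most $2n$. In particular they are connected. So $\mathcal X$ and $\mathcal X'$ have the same homotopy category, and their classifying spaces have the same fundamental groupoid.

In each degree, the map of nerves is a disjoint union of projections $Y\times Z\to Y$ with $\tilde H_i(Z)=0$ for $i\le2n$. The skeletal spectral sequence shows that the relative homology of $|\mathcal X|\to|\mathcal X'|$ vanishes in degrees at most $2n$, for all local coefficients. The Hurewicz theorem on universal covers gives (5).

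*Step 2: objects below and above a cone.* For $\sigma\in\mathcal C$ and $k\ge1$ put
$$D_k(\sigma)=\{v\in\mathbb Z^n:\phi(v)\ge k\text{ for every nonzero integral }\phi\in\sigma^\vee\}.$$
Thus $D_1(\sigma)=\sigma^\circ\cap\mathbb Z^n$. The set $D_k(\sigma)$ is closed under addition. It generates $\mathbb Z^n$, since it contains $kc_\sigma+(\sigma\cap\mathbb Z^n)$. Define
$$x\prec\sigma\iff b(x)\subset D_N(\sigma),\qquad\qquad\sigma\prec y\iff b^*(y)\subset D_1(\sigma^\vee).$$
The second condition says that $\sigma\setminus0\subset C(y)^\circ$. These relations have three immediate properties.

- (a) Each is preserved by shrinking the cone on the left or enlarging the cone on the right.
- (b) Each implies a strict inclusion of cones.
- (c) If $x\prec\sigma\prec y$, then $(x,y)$ is deep.

Let $M\subset A^n$ be the submodule consisting of the components indexed by $D_N(\sigma)\cup\{0\}$. By the group completion theorem $M^{gp}\simeq A^n$, so $M$ is admissible. The full subcategory $\{x:x\prec\sigma\}$ of $\mathcal Q$ is $\mathcal Q_n(M)$. It is $(n-3)$-connected by Proposition 4.2.

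An object of $\mathcal Q$ is a free module $F$ with an equivalence $F\otimes_RA\simeq A^n$. Hence the duality $F\mapsto\operatorname{Hom}_R(F,R)$ identifies $\mathcal Q^{op}$ with the corresponding category for $R^{op}$, exchanging $b$ and $b^*$. Applying the preceding argument to $R^{op}$ and $D_1(\sigma^\vee)$ shows that $\{y:\sigma\prec y\}$ is $(n-3)$-connected too.

By (5), the images of both subcategories in $\mathcal Q'$ are $(n-3)$-connected.

*Step 3: adjoining all cones.* Form a simplicial category $\mathcal E$ from the disjoint union of $\mathcal Q'$ and $\mathcal C$ as follows. Add one morphism $x\to\sigma$ whenever $x\prec\sigma$, and one morphism $\sigma\to y$ whenever $\sigma\prec y$. By (a), (b) and (c), any composable string that involves an object of $\mathcal C$ has a one-point mapping space between its ends. So composition extends uniquely and is associative. Both $\mathcal Q'$ and $\mathcal C$ are full subcategories of $\mathcal E$.

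We apply Quillen's Theorem A to the inclusion $\mathcal C\to\mathcal E$, in each simplicial degree. The comma category over $\sigma\in\mathcal C$ has a terminal object. The comma category over $y\in\mathcal Q'$ is the poset $\{\sigma:\sigma\prec y\}$. This is nonempty and closed under sums of cones, hence contractible. So $|\mathcal C|\to|\mathcal E|$ is an equivalence. The retraction $\mathcal E\to\mathcal C$ given by $x\mapsto C(x)$ therefore also induces an equivalence.

*Step 4: the map $|\mathcal Q'|\to|\mathcal E|$ is $(2n-3)$-connected.* This is a link argument of the usual kind (compare [HV, §2.1]). For a chain $s=(\sigma_0<\dots<\sigma_p)$ in $\mathcal C$, define full subcategories of $\mathcal Q'$ by
$$\mathcal X_0=\{x\prec\sigma_0\},\qquad\mathcal X_j=\{\sigma_{j-1}\prec x\prec\sigma_j\}\quad(1\le j\le p),\qquad\mathcal X_{p+1}=\{\sigma_p\prec x\}.$$
Consider the list $\mathcal X_0,\sigma_0,\mathcal X_1,\dots,\sigma_p,\mathcal X_{p+1}$. Mapping spaces from an earlier entry to a later one are points, by (a) and (c). Those from a later entry to an earlier one are empty, by (b). So the full subcategory of $\mathcal E$ on these objects is their categorical join. Its classifying space is $\Delta^p*\Lambda_s$, where
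$$\Lambda_s=|\mathcal X_0|*\dots*|\mathcal X_{p+1}|.$$
By (b), every simplex of the nerve of $\mathcal E$ whose set of vertices in $\mathcal C$ is exactly $s$ lies in this subcategory.

Filter $|\mathcal E|$ by the number of distinct objects of $\mathcal C$ occurring in a simplex. Stage $0$ is $|\mathcal Q'|$. Stage $p+1$ is obtained from stage $p$ by attaching $\Delta^p*\Lambda_s$ along $\partial\Delta^p*\Lambda_s$, for each chain $s$ as above.

By Step 2, the first and last factors of $\Lambda_s$ are $(n-3)$-connected, so their join is $(2n-4)$-connected. Joining with further spaces, empty or not, does not lower connectivity. Thus $\partial\Delta^p*\Lambda_s$ is $(2n-4)$-connected, while $\Delta^p*\Lambda_s$ is contractible. Every attachment is therefore $(2n-3)$-connected, which proves Step 4.

Finally, $g_n$ is the composite
$$|\mathcal Q|\longrightarrow|\mathcal Q'|\longrightarrow|\mathcal E|\xrightarrow{\ \simeq\ }|\mathcal C|\xrightarrow{\ \simeq\ }\mathbb R^n\setminus0.$$
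It is $(2n-3)$-connected by (5), Steps 3 and 4, and Lemma 5.1. ∎

## 6. Sharpness

Let $\lambda$ be the tautological real line bundle over $\mathbb{RP}^{2n-2}$, and let $S^{\lambda-1}$ be the associated bundle of sphere spectra of degree zero. Consider the rank $n$ bundle of free $A$-modules
$$E=A\oplus(S^{\lambda-1}\wedge A)^{\oplus(n-1)}.$$
Its monodromy on $\pi_0$ is $\iota=\operatorname{diag}(1,-1,\dots,-1)$. So $\xi(E)=\mathbb R\oplus\lambda^{\oplus(n-1)}$ has a nowhere-zero section. If $\gamma_n$ were $(2n-2)$-connected, then $E$ would lift to $BGL_n(R)$. The next proposition therefore completes the proof of Theorem A.

**Proposition 6.1.** *For $n\ge2$, the bundle $E$ does not lift to $BGL_n(R)$.*

*Proof.* By (2), a lift is a section of the associated bundle with fibre $Q_n$. Composing with $Q_n\to|P|$ and passing to the double cover gives a map $f\colon S^{2n-2}\to|P|$ with $f(-z)=\iota f(z)$.

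Let $\pi\colon\mathbb R^n\times(\mathbb R^n)^*\to\mathbb R^{2n-2}$ delete the first coordinate of each factor. We claim that for $C\in P$, the map $\pi$ does not vanish on the convex set $C^\circ\times(C^\vee)^\circ$. Otherwise, after positive rescaling, this set would contain a pair $(v,\phi)=(\pm e_1,\pm e_1^*)$. Let $v_i$ be the basis spanning $C$, and let $\phi_i$ be the dual basis. All the numbers $\phi(v_i)$ and $\phi_i(v)$ would be positive integers. This gives the contradiction
$$\pm1=\phi(v)=\sum_{i=1}^n\phi(v_i)\phi_i(v)\ge n.$$

Define $h\colon|P|\to\mathbb R^{2n-2}$ by sending the barycentre of $C_0<\dots<C_p$ to $\pi(c_{C_0},c_{C_p^\vee})$ and extending linearly over the barycentric subdivision. A simplex of the subdivision is a nested family of chains. Choose $C$ in the smallest of these chains. The pairs $(c_{C_0},c_{C_p^\vee})$ attached to all chains of the family lie in $C^\circ\times(C^\vee)^\circ$. So $h$ is nowhere zero.

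Since $h\iota=-h$, the composite $hf\colon S^{2n-2}\to\mathbb R^{2n-2}\setminus0$ is odd. This contradicts the Borsuk–Ulam theorem. ∎

*Proof of Corollary B.* (1) Pairs $(E,s)$ are classified by $S(\xi_n)$, so both ranges follow from Theorem A. Proposition 6.1 shows that surjectivity fails in dimension $2n-2$.

Since $n-1\le2n-3$, the map $g_n\colon Q_n\to S^{n-1}$ has a section up to homotopy, and so it is onto on all homotopy groups. As it is not $(2n-2)$-connected, it has nontrivial kernel on $\pi_{2n-3}$. This kernel injects into $\pi_{2n-3}BGL_n(\mathcal V)$, because $\pi_{2n-2}BGL_n(ku)=M_n(\pi_{2n-3}ku)=0$. Thus injectivity fails for $X=S^{2n-3}$.

(2) The space $Q_n$ is $(n-2)$-connected, and $\pi_{n-1}Q_n$ surjects onto $\mathbb Z$. This gives the first assertion. For $n\ge3$ we have $n\le2n-3$, so part (1) applies. In dimension at most $n$, the twisted Euler class is the only obstruction to a nowhere-zero section.

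(3) The sphere bundle $S(\xi_n)$ becomes trivial over the universal cover of $BGL_n(ku)$. Now apply Theorem A. ∎

## 7. Virtual 2-vector bundles of bounded rank

Let $A$ be a connective ring spectrum with $\pi_0A=\mathbb Z$. Let $BSL_n(A)$ be the double cover of $BGL_n(A)$ with fundamental group $SL_n(\mathbb Z)$. The next lemma uses the method of polynomial coefficients, which goes back to Dwyer [Dw]. See [MPP] for stability results for the sphere spectrum.

**Lemma 7.1.** *$H_i(BSL_{n+1}(A),BSL_n(A);\mathbb Z)=0$ for $n\ge2i+3$.*

*Proof.* Let $T(L',L)$ be a functor from pairs of finitely generated free abelian groups to abelian groups, contravariant in $L'$ and covariant in $L$. Suppose that it has total degree at most $r$ in the sense of Eilenberg and Mac Lane. Let $\operatorname{Rel}_i(A;T)$ be the $i$-th homology of the mapping cone of
$$C_*(BSL_n(A);T(\mathbb Z^n,\mathbb Z^n))\longrightarrow C_*(BSL_{n+1}(A);T(\mathbb Z^{n+1},\mathbb Z^{n+1})).$$
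We show that $\operatorname{Rel}_i(A;T)=0$ for $n\ge2i+2r+3$. The lemma is the case of constant $T$.

For $A=\mathbb Z$ this is twisted homological stability, due to van der Kallen [vdK]. We use the form in [Pu, Theorem 12.1]. For a coefficient system that is polynomial of degree $r$ starting at $0$, it shows that stabilization on $H_i(SL_n(\mathbb Z);-)$ is onto for $n\ge2i+2r+3$ and bijective for $n\ge2i+2r+4$. The system $L\mapsto T(L,L)$ qualifies: its structure maps are split injective, and their cokernel comes from a functor of degree at most $r-1$.

For fixed $i$, the group $\operatorname{Rel}_i$ depends only on a finite Postnikov stage of $A$. So we may induct along the Postnikov tower. For $j\ge1$, the map $BSL_n(\tau_{\le j}A)\to BSL_n(\tau_{\le j-1}A)$ has fibre $K(M_n(\pi_jA),j+1)$, with $SL_n(\mathbb Z)$ acting by conjugation. The relative Serre spectral sequence has the form
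$$E^2_{p,q}=\operatorname{Rel}_p(\tau_{\le j-1}A;T_q)\ \Longrightarrow\ \operatorname{Rel}_{p+q}(\tau_{\le j}A;T),$$
where
$$T_q(L',L)=H_q\bigl(K(\operatorname{Hom}(L',L)\otimes\pi_jA,\,j+1);\,T(L',L)\bigr).$$

The functor $(\Pi,G)\mapsto H_q(K(\Pi,j+1);G)$ is additive in $G$. It has degree at most $q/2$ in $\Pi$, because its $s$-th cross-effect is the $q$-th reduced homology of a smash product of $s$ simply connected spaces. Since $\operatorname{Hom}(L',L)$ has degree $2$, the functor $T_q$ has degree at most $r+q$. By induction, $E^2_{p,q}=0$ for $n\ge2(p+q)+2r+3$. ∎

*Proof of Theorem C.* Let $k\ge0$ and $n\ge2k+3$, and put $B=BGL_n(\mathcal V)$. By Corollary B, $\pi_1B=GL_n(\mathbb Z)$. Let $B^+$ be the plus construction with respect to the perfect subgroup $SL_n(\mathbb Z)$.

The map $B^+\to BGL_\infty(ku)^+$ is an isomorphism on fundamental groups, both being $\mathbb Z/2$. The universal covers have the homology of the double covers of $B$ and $BGL_\infty(ku)$. By Corollary B(2) and Lemma 7.1, their relative homology vanishes in degrees at most $k$. So the map is $k$-connected.

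Its target is the rank $n$ component of $K(ku)\simeq\mathbb Z\times BGL_\infty(ku)^+$. Taking $k=d$ and $k=d+1$, it remains to prove
$$\operatorname*{colim}_{Y\to X}[Y,B]\cong[X,B^+].$$
This is the standard argument behind (1), which [BDR] adapt from Karoubi. We recall it.

For an acyclic fibration $a\colon Y\to X$, the map $[X,B^+]\to[Y,B^+]$ is bijective, because $\pi_1B^+$ is abelian. This defines a map from the colimit to $[X,B^+]$.

Make $B\to B^+$ a fibration; its fibres are acyclic. Every $f\colon X\to B^+$ is the image of the tautological class on the acyclic fibration $f^*B\to X$. This proves surjectivity.

If $g\colon Y\to B$ also has image $[f]$, then homotopy lifting deforms $g$ to a map covering $fa$. So $g$ is pulled back from the tautological class along a map $Y\to f^*B$ over $X$. This proves injectivity. ∎
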